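\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dist}{dist}

\title{A sharp threshold for $k$-choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k\geq 3$ the property of being $k$-choosable has a sharp threshold in the random graph $G(n,d/n)$. This is the list colouring analogue of the Achlioptas--Friedgut theorem, and it answers a question of Friedgut. We also show that above the threshold linearly many vertices must be deleted to make the graph $k$-choosable, except with exponentially small probability. Both results hold for correspondence colouring as well.

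The main step is a statement about all list assignments at once: if a sparse random graph cannot be coloured from some lists, then after adding $\eps n$ random constraints it cannot even be coloured approximately.
\end{abstract}

\section{Introduction}
\subsection{List colouring of random graphs}
A graph is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colours, it has a proper colouring in which every vertex takes a colour from its list. The least such $k$ is the \emph{choice number}, introduced by Vizing~\cite{Viz} and by Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Alon, Krivelevich and Sudakov~\cite{AKS} showed that the choice number of $G(n,d/n)$ has order $d/\log d$ for $2<d\le n/2$. See~\cite{WZ} for recent work and further references. Estimates for large $d$ do not, however, describe how $k$-choosability is lost when $k$ is fixed.

For ordinary $k$-colourability with $k\geq3$, Achlioptas and Friedgut~\cite{AF} proved that the transition is sharp, using Friedgut's criterion~\cite{Fr99}. Much narrower windows, and with them limiting thresholds, have recently been obtained for random $k$-SAT by Carenini~\cite{Car} and by OpenAI~\cite{OAI}. Zakharov~\cite{Zak} has shown that the threshold for hypergraph $2$-colouring also converges. The question whether $k$-choosability has a sharp threshold goes back to Friedgut, see~\cite{Fr99,Fr05}. To our knowledge it has remained open for every $k\ge3$.

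\subsection{The threshold for choosability}
The proofs of sharpness just mentioned rely on \emph{spine} (or frozen) variables, which take the same value in every solution. If a few constraints in random positions are likely to destroy all solutions, then there are many spine variables, and a few more random edges or clauses give a contradiction. For choosability this reasoning breaks down, because the lists are chosen after the graph. Each vertex might be frozen by \emph{some} list assignment while no single assignment freezes many. There are also far too many assignments for a union bound based on the usual concentration inequalities.

We work instead with events of probability at most $e^{-Kn}$, where $K$ can be made as large as we wish. There are two main steps. First, an encoding argument shows that any failure of exact colourability produces a small precoloured set with no \emph{approximate} extension. Second, we show that if approximate colourings survive the addition of $\eps n$ random clauses, then every such precolouring does extend approximately.

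\subsection{Definitions and notation}
Throughout, $k\geq3$ and $d_0$ are fixed, $V=[n]$, and $G=G(n,d/n)$ with $d=d(n)\in[\frac12,d_0]$. The letter $C$ denotes positive constants that depend only on $k$ and $d_0$ and may change between occurrences. We write w.h.p.\ for ``with probability $1-o(1)$'', and we always assume that $n$ is large.

For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$, and let $N[S]$ consist of $S$ and its neighbours. For disjoint $S$ and $X$, let $e(S,X)$ be the number of edges between them. The set of non-isolated vertices of $G$ is denoted by $W$. We put $\log^+x=\max(\log x,0)$.

\subsection{Covers and random clauses}
A \emph{cover} of $G$ assigns to each edge $uv$ a matching, not necessarily perfect, between $\{u\}\times[k]$ and $\{v\}\times[k]$. Matched pairs are said to \emph{conflict}. A map $\sigma\in[k]^V$ has a conflict on $uv$ if $(u,\sigma_u)$ and $(v,\sigma_v)$ conflict. Let $\cost(\sigma)$ be the least size of a vertex set meeting all edges on which $\sigma$ has a conflict.

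The cover is \emph{colourable} if some $\sigma$ has cost $0$. The graph is \emph{DP-$k$-colourable}, or correspondence $k$-colourable~\cite{DP}, if all its covers are colourable. A list assignment defines a cover, by numbering each list and matching equal colours along edges.

A \emph{random clause} consists of $k$ independent uniform pairs $(v_i,c_i)\in W\times[k]$. It is violated by $\sigma$ if $\sigma_{v_i}=c_i$ for all $i$, and satisfied otherwise. A cover is \emph{$(\eps,\kappa)$-loose} if, with probability at least $\frac12$ over $\lceil\eps n\rceil$ independent random clauses, some $\sigma$ with $\cost(\sigma)\le\kappa n$ violates at most $\kappa n$ of them.

\subsection{Results and conjectures}
Let $d_k(n)$ be the value of $d$ for which $G(n,d/n)$ is $k$-choosable with probability $\frac12$.

\begin{thm}\label{main}
For every $k\ge3$ and $\eps>0$ there is a $c>0$ such that the following hold.
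\begin{enumerate}
\item If $d\le d_k(n)-\eps$, then $G(n,d/n)$ is $k$-choosable w.h.p.
\item If $d\ge d_k(n)+\eps$, then with probability at least $1-e^{-cn}$ the graph $G(n,d/n)$ cannot be made $k$-choosable by deleting fewer than $cn$ vertices.
\end{enumerate}
The same is true for DP-$k$-colourability, with its own median $d_k^{\rm DP}(n)$.
\end{thm}

The assumption $k\geq3$ is needed, since short odd cycles make the threshold for $k=2$ coarse. As $G$ is w.h.p.\ not bipartite for $d\geq1+\eps$, we get one-point concentration away from the thresholds.

\begin{cor}
Suppose that $d\geq 1+\eps$ is bounded and that $|d-d_k(n)|\ge\eps$ for all $k\ge3$. Then w.h.p.\ the choice number of $G(n,d/n)$ equals $\min\{k\geq3: d<d_k(n)\}$.
\end{cor}

Theorem~\ref{main} is a consequence of the following result.

\begin{thm}\label{robust}
For every $\eps\in(0,1)$ there is a $\kappa>0$ such that w.h.p.\ every $(\eps,\kappa)$-loose cover of $G$ is colourable.
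\end{thm}

As in~\cite{AF}, our threshold is a bounded sequence, and we do not prove that it converges. We expect that no choice of lists is substantially worse than identical lists.

\begin{conj}
For every $k\ge3$, both $d_k(n)$ and $d_k^{\rm DP}(n)$ are within $o(1)$ of the threshold for $k$-colourability.
\end{conj}

\section{Proof of Theorem~\ref{main}}
In this section we assume Theorem~\ref{robust}. We begin with some standard facts that are used throughout the paper.

\begin{lemma}\label{typical}
There is a $\rho=\rho(d_0)\in(0,\frac14)$ such that w.h.p.:
\begin{enumerate}
\item[(G1)] $e(S)\le\frac{33}{32}|S|$ whenever $|S|\le\rho n$;
\item[(G2)] $|N[S]|\le C|S|\log(en/|S|)$ for every nonempty $S$;
\item[(G3)] $G$ has at most $dn$ edges, $\sum_v(1+\deg v)^4\le Cn$, both $W$ and $V\setminus W$ have size at least $n/C$, and only $o(n)$ vertices are within distance $1$ of a cycle of length at most $5$.
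\end{enumerate}
\end{lemma}
\begin{proof}
The expected number of $s$-sets violating (G1) is at most $C^s(s/n)^{\lfloor s/32\rfloor+1}$. For small $\rho$ the sum of this over $s\le\rho n$ is $o(1)$. The number of edges meeting a given $s$-set is dominated by ${\rm Bin}(sn,d/n)$, so Chernoff's inequality and a union bound give (G2). The statements in (G3) follow from Markov's and Chebyshev's inequalities.
\end{proof}

For a graph $H$, let $\Def(H)$ be the maximum, over all assignments of lists of size $k$, of $\min_\sigma\cost(\sigma)$. In the correspondence case the maximum is taken over all covers.

\begin{lemma}\label{sprinkle}
For every $\eps>0$ there is a $c>0$ such that
\[
\Pr\big(\Def(G(n,\tfrac{d+\eps}{n}))\ge cn\big)\ \ge\ \tfrac12\Pr(\Def(G)>0)-o(1).
\]
\end{lemma}
\begin{proof}
Let $G'=G(n,\eps/n)$ be independent of $G$. By monotonicity it suffices to consider $G\cup G'$. Choose $\eps'>0$ small in terms of $\eps,k,d_0$, and let $\kappa$ be given by Theorem~\ref{robust} for $\eps'$. Fix a graph $G$ with $\Def(G)>0$ that satisfies (G3) and the conclusion of that theorem, and fix lists from which it cannot be coloured.

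Take a Poisson number of random clauses, with mean $2\eps'n$. With probability at least $\frac12-o(1)$,
\begin{equation}\label{far}
\text{every $\sigma$ of cost at most $\kappa n$ violates more than $\kappa n$ clauses.}
\end{equation}
W.h.p.\ the squares of the numbers of clauses at the vertices sum to at most $Cn$, and at most $\log n$ clauses repeat a vertex. Discard the latter. Each remaining clause names $k$ vertices and a colour from the list of each. We now couple these clauses with $G'$.

If two of the named colours are equal, assign to the clause the first pair of its vertices for which this happens. An edge on that pair enforces the clause. The pairs in $W$ receive independent Poisson numbers of clauses, with means at most $2\eps'nk^2/|W|^2\le\eps/n$. We may therefore assume that all assigned pairs are edges of $G'[W]$.

The vertex sets of the other clauses form an independent Poisson process, dominated by a uniform process of total mean $2\eps'n$ on the $k$-subsets of $W$. W.h.p.\ at least $3\eps'n$ vertices outside $W$ have exactly $k$ neighbours in $W$ in the graph $G'$, and these neighbourhoods are independent and uniform. So we can couple in such a way that w.h.p.\ each of these clauses has its own vertex $z\notin W$ adjacent to its $k$ vertices. Give $z$ the $k$ named colours as its list. This enforces the clause, and it does not affect the cover of $G$, in which $z$ is isolated.

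Suppose that $(G\cup G')-S$ can be coloured from the resulting lists, and extend the colouring arbitrarily to $S$. It has cost at most $|S|$ in $G$. By Cauchy--Schwarz it violates at most $\log n+|S|+\sqrt{Cn|S|}$ clauses. Hence (\ref{far}) gives $|S|\geq cn$.

In the correspondence case we use a vertex $z$ for every clause and match $(z,i)$ with $(v_i,c_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The argument is the same for both properties. For fixed $d<1$ the graph is w.h.p.\ $2$-degenerate, and for fixed $d>2k\log k$ it is w.h.p.\ not $k$-colourable. So $1-o(1)\le d_k(n)\le2k\log k+o(1)$. We take $d_0=2k\log k+1$ and may assume that $\eps<\frac14$.

Changing the edges at one vertex changes $\Def$ by at most $1$. By Azuma's inequality, $\Def$ deviates from its mean by $t$ or more with probability at most $2e^{-t^2/2n}$. Together with Lemma~\ref{sprinkle}, this shows the following. If $\Pr(\Def(G)>0)$ is bounded away from $0$ along some sequence of $n$, then along that sequence $\Def(G(n,\frac{d+\eps}n))\ge cn/2$ with probability $1-e^{-\Omega(n)}$.

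Taking $d=d_k(n)$ proves the second part. If the first part failed, then taking $d=d_k(n)-\eps$ would contradict the definition of $d_k(n)$.
\end{proof}

\section{Proof of Theorem~\ref{robust}}
Fix a cover and let $X\subseteq V$. We say that a map $\tau:X\to[k]$ \emph{$\gamma$-extends} if it has an extension $\sigma\in[k]^V$ for which there is a set $S\subseteq V\setminus X$, with $|S|\le\gamma n$, such that every edge with a conflict lies inside $X$ or meets $S$. We call $X$ \emph{closed} if
\[
e(S)+e(S,X)\le\tfrac{17}{16}|S|\qquad\text{for all }S\subseteq V\setminus X\text{ with }|S|\le\rho n/2 .
\]
The theorem follows from two propositions.

\begin{prop}\label{obstruct}
For every $\eta\in(0,\frac14)$ there is a $\gamma>0$ such that w.h.p.\ the following holds. For every uncolourable cover there is a set $X_0$ of at most $\eta n$ vertices such that, on every $X\supseteq X_0$ with $|X|\le\rho n$, some map $\tau:X\to[k]$ does not $\gamma$-extend.
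\end{prop}

\begin{prop}\label{extend}
For every $\eps\in(0,1)$ there is an $\eta>0$ with the following property. For every $\gamma>0$ there is a $\kappa>0$ such that w.h.p., for every $(\eps,\kappa)$-loose cover and every closed set $X$ with $|X|\le\eta n$, every map $\tau:X\to[k]$ $\gamma$-extends.
\end{prop}

It is essential that $\eta$ does not depend on $\gamma$ in Proposition~\ref{extend}.

\begin{proof}[Proof of Theorem~\ref{robust}]
Take $\eta\le\rho/2$ from Proposition~\ref{extend}. Then take $\gamma$ from Proposition~\ref{obstruct}, applied with $\eta/34$, and finally $\kappa$ from Proposition~\ref{extend}.

Given an uncolourable cover, start from $X=X_0$ and repeatedly add a set $S$ that violates the definition of closedness. If $|X|\le\eta n$ before a step, then $|X|\le\rho n$ after it. In that case (G1) gives $\frac{17}{16}(|X|-|X_0|)\le e(X)\le\frac{33}{32}|X|$, so in fact $|X|\le34|X_0|\le\eta n$. We end with a closed set of size at most $\eta n$ on which some map does not $\gamma$-extend. Hence the cover is not $(\eps,\kappa)$-loose.
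\end{proof}

\subsection{The rank of a set of colourings}
A \emph{pin} is a condition $\sigma_w=c$. Fix $q\in(0,\frac18)$ and a set $D\subseteq V$ with $|D|\ge n/2$. We define the rank of a set $\Omega\subseteq[k]^V$ recursively. Only the empty set has rank $0$. A set $\Omega$ has rank at most $j+1$ if, for at least $qn$ vertices $w\in D$, there is a colour $c$ such that $\{\sigma\in\Omega:\sigma_w=c\}$ has rank at most $j$. Let $\rk\Omega$ be the least bound obtained in this way.

The rank depends only on the projection of $\Omega$ to $D$, and it is monotone in that projection. Once $\lceil qn\rceil$ vertices of $D$ have been pinned, each of them admits a contradictory pin, so $\rk\Omega\le\lceil qn\rceil+1\le n$. The definition gives two further properties.
\begin{enumerate}
\item[(R1)] If $\Omega\neq\emptyset$, at least $qn$ vertices of $D$ admit a pin that lowers the rank.
\item[(R2)] Fewer than $qn$ vertices of $D$ admit a pin that lowers the rank by $2$ or more.
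\end{enumerate}

\subsection{Proof of Proposition~\ref{obstruct}}
We go through the vertices and allow them, one at a time, to be left uncoloured. When this would help too much, we instead pin all but one of the neighbours of the vertex. By (R2) the remaining neighbour is then predictable, and in a random graph this cannot happen often.

\paragraph{Constants.}
Using (G2) and (G3), choose the following constants in order.
\begin{itemize}
\item An integer $\Delta$ such that at most $\eta n/4$ vertices have degree above $\Delta$.
\item A $\theta>0$ such that at most $\eta n/4$ vertices are within distance $4$ of any given set of at most $3\Delta\theta n$ vertices.
\item A $q\in(0,\frac18)$ that is small enough for Claim~\ref{encode} below.
\item An integer $h$, and the partition of $V$ into $h$ consecutive blocks of almost equal size. We require that w.h.p.\ at most $\eta n/4$ vertices have a neighbour in their own block. We also require that at most $qn/4$ vertices are within distance $3$ of any given set of at most $3\Delta n/h$ vertices.
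\item A positive $\zeta\le\theta/h$ such that there are at most $2^n$ ways to choose $h$ sets of at most $\lceil\zeta n\rceil$ pins each.
\end{itemize}

\paragraph{The process.}
An \emph{instance} $I=(H,T,\Pi)$ consists of a spanning subgraph $H$ of $G$ with the inherited cover, a set $T$ of \emph{soft} vertices, and a set $\Pi$ of pins. For $S\subseteq T$, let $\Omega_S(I)$ be the set of $\sigma\in[k]^V$ that obey $\Pi$ and have no conflict in $H-S$.

We start from $(G,\emptyset,\emptyset)$ with an uncolourable cover, and run one phase for each block. The pinned vertices will always have pairwise distance at least $4$ in $H$, and none will lie in a triangle. Between phases we will have
\begin{equation}\label{gap}
\Omega_S(I)=\emptyset\qquad\text{for all }S\subseteq T\text{ with }|S|\le\gamma n,
\end{equation}
where $\gamma>0$ is a constant depending on the number of the phase. Initially this holds with $\gamma=1$.

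At the start of a phase, let $D$ consist of the vertices that are outside the current block and at $H$-distance at least $4$ from all pinned vertices. This set, and the rank it defines, stay fixed during the phase. Put $\Lambda=\Delta+\lceil1/\gamma\rceil$ and
\[
\Psi(I)=\max_{S\subseteq T}\big(\rk\Omega_S(I)-\Lambda|S|\big).
\]
This is a nonnegative integer, and by (\ref{gap}) it equals $0$ at the start of the phase. We keep it equal to $0$ while visiting the vertices $v$ of the block in increasing order.

We skip $v$ if, in $G$, it has degree above $\Delta$, has a neighbour in its block, or is within distance $1$ of a cycle of length at most $5$. We also skip it if it is within $H$-distance $4$ of a currently pinned vertex. Otherwise we add $v$ to $T$, provided that this keeps $\Psi=0$.

In the remaining case we \emph{convert} $v$, as follows. Let $w_1<\dots<w_\ell$ be its neighbours in $H$. They all lie in $D$. Since $k\ge3$, each $w_j$ has a colour that conflicts with neither $(v,1)$ nor $(v,2)$. By the pin at $w_j$ we mean the pin to the least such colour. Let $I_0$ be $I$ with the edges at $v$ deleted, and let $I_j$ be $I_0$ together with the pins at $w_1,\dots,w_j$. Since $v$ could not be made soft, $\Psi(I_0)>\Lambda\geq\ell$.

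Let $I^{(i)}$ be $I_0$ together with the pins at all $w_j$ with $j\ne i$. Any $\sigma\in\Omega_S(I^{(i)})$ becomes a member of $\Omega_S(I)$ if we give $v$ a colour in $\{1,2\}$ that does not conflict with $(w_i,\sigma_{w_i})$. As $v\notin D$, it follows that $\Psi(I^{(i)})=0$ for every $i$, and hence $\Psi(I_\ell)=0$. So there is an $i$ with
\begin{equation}\label{drop}
\Psi(I_i)\le\Psi(I_{i-1})-2 .
\end{equation}
We replace $I$ by $I^{(i)}$ and call $vw_i$ a \emph{forgotten} edge. Apply (R2) to $\Omega_S(I_{i-1})$, where $S$ is the first set attaining $\Psi(I_{i-1})$. By (\ref{drop}), the vertex $w_i$ lies in a set of fewer than $qn$ vertices that is determined by $I_{i-1}$, $D$ and $\Lambda$.

The process \emph{aborts} if the total number of conversions reaches $t=\lceil\theta n\rceil$. Until then at most $3\Delta\theta n$ vertices are pinned or converted, including the pins described next. In particular $|D|\ge n/2$.

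At the end of the phase we restore (\ref{gap}). Make $\lceil\zeta n\rceil$ independent trials, each choosing $(w,c)\in V\times[k]$ uniformly. Add the pin $\sigma_w=c$ if $w\in D$, $w$ lies in no triangle, and $w$ has $H$-distance at least $4$ from all currently pinned vertices. By the choice of $h$, the last two conditions exclude at most $qn/2$ vertices of $D$. By (R1), each trial therefore lowers the rank of a nonempty $\Omega_S$ with conditional probability at least $q/2k$.

Suppose that $\Lambda\gamma'\le\zeta q/4k$ and $|S|\le\gamma'n$. Before the trials, $\rk\Omega_S\le\Lambda|S|\le\zeta qn/4k$. By Chernoff's inequality, $\Omega_S$ is still nonempty afterwards with probability at most $e^{-\zeta qn/16k}$. For a small enough constant $\gamma'>0$ we can take a union bound over $S$. We fix an outcome of the trials for which (\ref{gap}) holds with $\gamma'$, and move to the next phase.

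\begin{claim}\label{encode}
If $q$ is small enough in terms of $\Delta,\theta,k,d_0$, then w.h.p.\ the process does not abort for any cover of $G$.
\end{claim}
\begin{proof}[Proof of claim]
Consider an aborted run on a graph with the properties listed above. Let $v_1<\dots<v_t$ be the converted vertices, and let $G^-$ be $G$ without the forgotten edges. Record the cover on $G^-$, the vertices $v_j$, the matchings on the forgotten edges, the index $i$ of each conversion, the final set $T$, and the pins added at the end of each completed phase. For a given $G^-$ there are at most $C^n\Delta^t$ records.

We recover the forgotten edges in reverse order. Suppose that those of $v_{j+1},\dots,v_t$ are known. We then know the graph obtained from $G$ by deleting all edges at $v_1,\dots,v_j$, and its cover. This is the graph of the instance $I_{i-1}$ in the conversion of $v_j$. The soft set of this instance is $T\cap[1,v_j)$.

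Its pins are also known. Indeed, the conversion of any $v_l$ pins exactly the neighbours of $v_l$ in $G^-$ other than $v_1,\dots,v_{l-1}$, to colours determined by the cover on $G^-$. For $l=j$ the instance contains the first $i-1$ of these pins. Finally $D$ is known, since the deletions made during a phase do not change the ball of radius $3$ around the pins from earlier phases.

There are thus fewer than $qn$ possibilities for the forgotten edge of $v_j$. So each $G^-$ arises from at most $C^n(\Delta qn)^t$ graphs $G$. Each of these has probability at most $(2d/n)^t$ times that of $G^-$. Summing over $G^-$ gives the bound $C^n(2d\Delta q)^{t}$, which is $o(1)$ for small $q$.
\end{proof}

Let $(H,T,\Pi)$ be the final instance and $\gamma$ the final constant in (\ref{gap}). Let $X_0$ consist of $V\setminus T$ and the pinned vertices. Our choice of constants gives $|X_0|\le\eta n$.

Let $X\supseteq X_0$ with $|X|\le\rho n$. We show that $\Pi$ extends to a map $\tau:X\to[k]$ with no conflict in $H[X]$. If not, take a minimal set $S\subseteq X$ of unpinned vertices to which it does not extend. Every vertex of $S$ then has at least $k\geq3$ neighbours in $H$ that are pinned or in $S$. Each vertex has at most one pinned neighbour, and no two vertices with a pinned neighbour are adjacent. So $H[S]$ has minimum degree at least $2$, and its vertices of degree $2$ are independent. If there are $j$ of them, then $e(S)\ge2j$ and $2e(S)\ge3|S|-j$. This gives $e(S)\ge\frac65|S|$, contradicting (G1).

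Since $V\setminus X\subseteq T$, it follows from (\ref{gap}) that $\tau$ does not $\gamma$-extend. \qed

\subsection{Proof of Proposition~\ref{extend}}
We define a potential that is large for loose covers, and then impose the constraints coming from $\tau$ one at a time. Uncoloured vertices are allowed at a price $\beta$. The point is to bound the total loss of potential independently of $\beta$.

\paragraph{The potential.}
Put $\lambda=\frac14(\rho/2k)^k$, and let $\Gamma,\Gamma_1,\Gamma_2,\dots$ be the indicator functions of satisfying independent random clauses. For $f:[k]^V\to[0,\infty)$ define
\[
\|f\|=\sum_{j\ge0}(1-\lambda)^{-j}\,\E\max_\sigma\big(f\Gamma_1\cdots\Gamma_j\big)(\sigma).
\]
This is monotone, homogeneous, subadditive, and invariant under permuting the colours at any one vertex. A fixed $\sigma$ violates a random clause with probability $k^{-k}\ge2\lambda$. A union bound over $\sigma$ and a shift of the index $j$ give, respectively,
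\begin{equation}\label{norm}
\|f\|\le2k^{k+n}\max f,\qquad \E\|f\Gamma\|=(1-\lambda)\big(\|f\|-\max f\big).
\end{equation}

Let $\beta\ge1$ be a large constant, and put $p=e^{-\beta}/4k$ and $\alpha=\lambda\eps/8\beta$. A \emph{state} is a subset of $[k]$ or the symbol $\circ$, which stands for a removed vertex. Let $\Sigma$ be the set of states, ordered by inclusion with $\circ$ on top. For $z\in\Sigma^V$, put $O=\{v:z_v=\circ\}$ and $f_z(\sigma)=e^{-\beta|S|}$. Here $S$ is a smallest set such that $\sigma$ has no conflict in $G-(S\cup O)$ and $\sigma_v\in z_v$ for all $v\notin S\cup O$. Thus $f_z$ is increasing in $z$, and changing one state changes it by a factor of at most $e^\beta$.

Let $X$ be closed and put $Q=N[X]\setminus X$. By closedness, each vertex of $Q$ has exactly one neighbour in $X$. Call $a\in\Sigma^V$ \emph{admissible} if $a_v=\circ$ on $X$, $a_v$ is a set of at least $k-1$ colours on $Q$, and $a_v=[k]$ elsewhere.

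For $R\subseteq V$, let $\pi_R$ be the following product measure on $\Sigma^V$. If $v\in R$ then $z_v=\circ$. Otherwise $z_v=a_v$ with probability $1-p$, and $z_v$ is uniform in $\Sigma$ with probability $p$. Define
\[
Z(a,R)=\sum_z\pi_R(z)\|f_z\|,\qquad \nu_R(z)=\frac{\pi_R(z)\|f_z\|}{Z(a,R)},\qquad \Phi(a)=\E\log Z(a,R),
\]
where the random set $R$ contains each vertex independently with a small probability $r$.

\paragraph{Conditioning.}
Let $b$ be a large integer. Independently of $R$, choose $J$ uniformly from $\{0,\dots,b-1\}$, and let $B$ consist of $J$ independent uniform vertices. Then sample the restriction $z_B$ according to $\nu_R$.

Given $(R,B,z_B)$, let $F$ be the expectation of $\|f_z\|$ when $z_B$ is kept fixed and the other states are drawn from $\pi_R$. We write $F(u:s,\,w:s',\dots)$ if, in addition, the states of $u,w,\ldots\notin R\cup B$ are fixed to $s,s',\dots$. We will use two facts repeatedly.
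\begin{enumerate}
\item[(F1)] $F(v:a_v,\dots)$ is within a factor $2$ of $F(\dots)$, since $pe^\beta\le\frac12$.
\item[(F2)] $F(v:A\cup A',\dots)\le F(v:A,\dots)+F(v:A',\dots)$ for $A,A'\subseteq[k]$, by subadditivity.
\end{enumerate}
Let $U=V\setminus(X\cup R\cup B)$. For $u\in U$, let $c_u\in a_u$ maximise $F(u:\{c\})$, so that $F(u:\{c_u\})\ge F/2k$. Put
\[
x_u=\log^+\frac{F}{F(u:a_u\setminus\{c_u\})}\in[0,\beta].
\]
The \emph{spine} is the set $\mathcal S=\{u\in U\cap W: x_u>\log4k\}$.

A vertex $u$ is \emph{regular} if $N[\{u\}]$ is disjoint from $R\cup B$ and, for all $s\in\Sigma^{N(u)}$,
\begin{equation}\label{product}
\frac12\le\frac{F(u:\circ,\,N(u):s)}{F(u:\circ)\prod_{w\in N(u)}y_w(s_w)}\le2,
\quad\text{where}\quad y_w(s_w)=\frac{F(u:\circ,\,w:s_w)}{F(u:\circ)} .
\end{equation}
The following three lemmas are proved in Section~\ref{lemmas}.

\begin{lemma}\label{regular}
For all $\beta\geq1$ and $\delta\in(0,1)$ there are $r\in(0,\delta)$ and $b$ such that w.h.p., for every cover and every $a\in\Sigma^V$, the expected number of irregular vertices is at most $\delta n$.
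\end{lemma}

We fix $r$ and $b$ by applying this with $\delta=\alpha/\beta$. In particular $\beta r\le\lambda\eps/8$.

\begin{lemma}\label{spine}
If $a$ is admissible and $\Phi(a)\ge\lambda\eps n/2$, then $|\mathcal S|\le\rho n/2$ for every $(R,B,z_B)$.
\end{lemma}

\begin{lemma}\label{mass}
Let $E_u=C(1+\deg u)^2$ if $u$ is regular, for a suitable $C$, and let $E_u=\beta$ otherwise. Suppose that $a$ is admissible and $|\mathcal S|\le\rho n/2$. Then for every nonempty $P\subseteq V$,
\[
\sum_{u\in P\cap\mathcal S}x_u\le10\sum_{u\in V}(3/4)^{\dist(u,P)}E_u .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{extend}]
Start from the admissible $a$ that equals $[k]$ outside $X$. Put $m=\lceil\eps n\rceil$ and $j=\lfloor\kappa n\rfloor$. By looseness and symmetry, with probability at least $1/(2\binom mj)$ some $\sigma$ of cost at most $\kappa n$ satisfies the first $m-j$ clauses. Since $Z(a,R)\ge(1-p)^n\|f_a\|$,
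\begin{equation}\label{start}
\Phi(a)\ge\lambda(m-j)-\beta\kappa n-\log\Big(2\binom mj\Big)-2pn\ge\tfrac34\lambda\eps n,
\end{equation}
provided that $\beta$ is large and $\kappa$ is then chosen small.

For $u\in Q$ we wish to delete from $a_u$ the colour that conflicts with $\tau$, or an arbitrary colour if there is no such colour. Let $a$ be the current vector, and let $P\subseteq Q$ be the set of vertices not yet treated. For $u\in P$, let $a^u$ be the result of treating $u$. Suppose that $\Phi(a)\ge\lambda\eps n/2$ and $|P|=\mu n\ge\alpha n$.

For $u\in P\cap U$ we have $F(u:a^u_u)\ge e^{-x_u}F/2k$. Given $R$ and $B$, we also have
\[
Z(a^u,R)/Z(a,R)\ge(1-p)\,\E_{z_B}\big[F(u:a_u^u)/F\big].
\]
By Jensen's inequality, $\log Z$ therefore drops by at most $C+\E_{z_B}x_u$. It does not drop if $u\in R$, and it drops by at most $\beta$ if $u\in B$. Since $P\subseteq W$, the three lemmas give
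\[
\sum_{u\in P}\big(\Phi(a)-\Phi(a^u)\big)\le C\mu n+\beta b+10\alpha n+C\sum_{u\in V}(3/4)^{\dist(u,P)}(1+\deg u)^2 .
\]

Let $l=\lfloor\sqrt{\log(1/\mu)}\rfloor$. By (G2), at most $\mu n(C\log(e/\mu))^l\le C\sqrt\mu\,n$ vertices are within distance $l$ of $P$. By (G3) and Cauchy--Schwarz, they contribute at most $C\mu^{1/4}n$ to the last sum. The other vertices contribute at most $C(3/4)^ln$. The whole right-hand side is thus at most $Cn/\log^2(e/\mu)$, with $C$ independent of $\beta$. Hence some $u\in P$ can be treated at a loss of at most $C/(\mu\log^2(e/\mu))$.

We continue in this way until fewer than $\alpha n$ vertices remain, and treat those at a loss of at most $\beta$ each. By (G2), $|Q|/n$ tends to $0$ with $\eta$. So the total loss is at most
\[
Cn\int_0^{|Q|/n}\frac{d\mu}{\mu\log^2(e/\mu)}+\alpha\beta n=\frac{Cn}{\log(en/|Q|)}+\frac{\lambda\eps n}8\le\frac{\lambda\eps n}4,
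\]
if $\eta$ is small in terms of $\eps,k,d_0$ alone. By (\ref{start}), the assumption $\Phi(a)\ge\lambda\eps n/2$ remains valid throughout.

For the final $a$ we have $\Phi(a)\geq0$, while $Z(a,R)\le e^{\beta|R|}2^n\|f_a\|$. By (\ref{norm}) it follows that $\max f_a\ge e^{-Cn}$. This says that $\tau$ $(C/\beta)$-extends, and it remains to take $\beta\geq C/\gamma$.
\end{proof}

\subsection{Proofs of lemmas}\label{lemmas}
The first proof starts from the pinning lemma of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}, whose short argument we include. Conditioning of this kind was used to derive cavity equations on random factor graphs by Coja-Oghlan and Perkins~\cite{CP}. Here we need the conclusion for all covers simultaneously.

\begin{proof}[Proof of Lemma~\ref{regular}]
Choose $\Delta$ so that at most $\delta n/4$ vertices have degree above $\Delta$, and put $r=\delta/(8\Delta+8)$. For any fixed $b$, the expected number of vertices $u$ of degree at most $\Delta$ for which $N[\{u\}]$ meets $R\cup B$ is at most $\delta n/4$.

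Let $t=\frac12(pe^{-\beta}/|\Sigma|)^\Delta$. For $T\subseteq V\setminus R$, consider the total variation distance between the law of $z_T$ given $z_B$ under $\nu_R$ and the product of its marginals. Call $T$ \emph{$R$-bad} if $|T|\le\Delta$ and the mean of this distance over $B$ and $z_B$ exceeds $\delta te^{-\beta}/4$.

Let $v_1,v_2,\dots$ be independent uniform vertices. Let $H_j$ be the conditional entropy of $z_{v_{j+1}}$ given $z_{v_1},\dots,z_{v_j}$ under $\nu_R$, averaged over the vertices. For a uniform $\ell$-tuple of vertices, the mean relative entropy between the two laws above is
\[
\frac1b\sum_{j=0}^{b-1}\sum_{i=0}^{\ell-1}(H_j-H_{j+i})\le\frac{\ell^2\log|\Sigma|}b .
\]
If $|R|\le n/2$ and $\ell\le\Delta$, the tuple has distinct entries outside $R$ with probability at least $3^{-\Delta}$. By Pinsker's and Markov's inequalities, the proportion of $\ell$-subsets of $V\setminus R$ that are $R$-bad is at most some $\vartheta$. This bound does not depend on $\nu_R$ and tends to $0$ as $b\to\infty$.

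Fix $R$ with $|R|\le n/2$ and expose $G-R$, which we may assume has at most $dn$ edges. The measure $\nu_R$ is determined by $a$, the set $W$, and the cover on $G-R$. Allowing $W$ to be any nonempty set, there are at most $C^n$ choices for these data. The sets $N(u)\setminus R$ for $u\in R$ are independent, and uniform given their sizes. So for each choice, the probability that at least $\delta rn/8$ of them are $R$-bad is at most $2^n\vartheta^{\delta rn/8}$. For large $b$, a union bound shows that w.h.p.\ this happens for no $R$ and no choice of data.

Fix such a graph $G$, and let $R$ be random again. Then
\begin{multline*}
\sum_u\Pr\big(u\notin R,\ N(u)\setminus R\text{ is $(R\cup\{u\})$-bad}\big)\\
=\frac{1-r}r\,\E\big|\{u\in R:N(u)\setminus R\text{ is $R$-bad}\}\big|\le\delta n/4 .
\end{multline*}

Now let $u$ have degree at most $\Delta$. Suppose that $N[\{u\}]$ avoids $R$ and that $N(u)$ is not $(R\cup\{u\})$-bad. For $u\notin B$, the law of $z_B$ under $\nu_R$ is at most $e^\beta$ times its law under $\nu_{R\cup\{u\}}$. So the probability that $B$ avoids $N[\{u\}]$, and yet the total variation distance for $N(u)$ under $\nu_{R\cup\{u\}}$ exceeds $t$, is at most $\delta/4$.

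When $B$ avoids $N[\{u\}]$, every atom of the product of the marginals is at least $2t$. If the distance is at most $t$, the ratio of the two laws therefore lies in $[\frac12,\frac32]$. This ratio is exactly the one in (\ref{product}). Adding the four contributions proves the lemma.
\end{proof}

A clause destroys all solutions of a formula exactly when all its literals contradict spine variables. Danielsson and Markstr\"om~\cite{DM} used this to bound the $k$th moment of the size of the spine by the effect of one random clause. The next proof is a weighted form of that estimate.

\begin{proof}[Proof of Lemma~\ref{spine}]
We have $F\ge e^{-\beta b}Z(a,R)\ge e^{-\beta b}Z(a,\emptyset)$, and $\log Z(a,\emptyset)\ge\Phi(a)-\beta rn\ge\lambda\eps n/4$. In particular $F\ge1/\lambda$.

For a function $g$ of $\sigma$, define $F[g]$ in the same way as $F$, with $\|f_zg\|$ in place of $\|f_z\|$. By (\ref{norm}),
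\[
\E_\Gamma F[\Gamma]\ge(1-\lambda)(F-1)\ge(1-2\lambda)F.
\]
For $u\in\mathcal S$ we have
\[
F[\one_{\sigma_u\ne c_u}]\le F(u:a_u\setminus\{c_u\})+pe^\beta F\le F/2k.
\]
So if all pairs of the clause have the form $(u,c_u)$ with $u\in\mathcal S$, then $F[\Gamma]\le F/2$ by subadditivity. This event has probability at least $(|\mathcal S|/kn)^k$, and $F[\Gamma]\le F$ always holds. Hence $(|\mathcal S|/kn)^k\le4\lambda=(\rho/2k)^k$.
\end{proof}

The last proof is a quantitative version of the familiar fact that frozen vertices must support one another, see e.g.~\cite{Mol}.

\begin{proof}[Proof of Lemma~\ref{mass}]
For adjacent $u,v\in U$ put
\[
g_{u\to v}=\log^+\frac{F(v:\circ)}{F(v:\circ,\,u:a_u\setminus\{c_u\})},\qquad m_{u\to v}=\min(g_{u\to v},x_u,x_v).
\]
Let $N_c(u)$ be the set of neighbours $w\in\mathcal S$ of $u$ for which $(w,c_w)$ conflicts with $(u,c)$. These sets are disjoint for different $c$.

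\begin{claim}\label{recursion}
For $u\in\mathcal S$, $c\in a_u\setminus\{c_u\}$ and any neighbour $v\in\mathcal S$ of $u$,
\[
x_u\le E_u+\sum_{w\in N_c(u)}m_{w\to u},\qquad m_{u\to v}\le E_u+\sum_{w\in N_c(u)\setminus\{v\}}m_{w\to u}.
\]
The first inequality also holds if $u$ has no neighbour in $\mathcal S$.
\end{claim}
\begin{proof}[Proof of claim]
Since $x_u\le\beta$, we may assume that $u$ is regular. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ will hide factors $C^{1+\deg u}$.

For a state $s_w$ of a neighbour $w$ and a colour $c'$, let $s_w^{c'}$ be $s_w$ without the colour that conflicts with $(u,c')$. The state $\circ$ is left unchanged. When $u$ has state $\{c'\}$, it either takes the colour $c'$ or belongs to the deleted set. Suppressing the states outside $N[\{u\}]$, this means that
\[
f_{u:\{c'\},\,s}=\max\big(\one_{\sigma_u=c'}\,f_{u:\circ,\,s^{c'}},\ e^{-\beta}f_{u:\circ,\,s}\big).
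\]
If $f$ does not depend on $\sigma_u$, then $\|f\|/k\le\|\one_{\sigma_u=c'}f\|\le\|f\|$ by symmetry. Hence (\ref{product}) gives
\begin{equation}\label{star}
F(u:\{c'\},\,N(u):s)\asymp F(u:\circ)\Big(\prod_wy_w(s_w^{c'})+e^{-\beta}\prod_wy_w(s_w)\Big).
\end{equation}

Put $t_w=\log^+(1/y_w(a_w^c))$. By (\ref{star}) and (F1),
\begin{align*}
F(u:\{c\})&\gtrsim F(u:\circ)\,e^{-\sum_wt_w},\\
F(u:\{c\},\,v:\circ)&\gtrsim F(u:\circ,\,v:\circ)\,e^{-\sum_{w\ne v}t_w}.
\end{align*}
By monotonicity, $x_u\le C(1+\deg u)+\sum_wt_w$ and $g_{u\to v}\le C(1+\deg u)+\sum_{w\neq v}t_w$. The quantities that we want to bound are at most $x_u$, so each $t_w$ may be replaced by $\min(t_w,x_u)$. It is therefore enough to show that
\begin{equation}\label{trunc}
\min(t_w,x_u)\le C(1+\deg u)+\begin{cases}m_{w\to u},&w\in N_c(u),\\0,&\text{otherwise.}\end{cases}
\end{equation}

We may assume that $t_w>\log4$. Since $y_w(a_w)\ge\frac12$, we then have $w\in U$ and $a_w^c=a_w\setminus\{\bar c\}$ for some $\bar c\in a_w$. By (F2), $y_w(\{\bar c\})\ge\frac14$. The pair $(w,\bar c)$ does not conflict with $(u,c_u)$, so also $y_w(a_w^{c_u})\ge\frac14$.

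Now use (\ref{star}) with $c'=c_u$. Changing the state of $w$ from $a_w$ to $a_w^c$ multiplies each of the two products by at most $4e^{-t_w}$. Thus $F(u:\{c_u\},\,w:a_w^c)\lesssim e^{-t_w}F$, and by (F1) and (F2),
\[
F(w:a_w^c)\lesssim F(u:\{c_u\},\,w:a_w^c)+F(u:a_u\setminus\{c_u\})\lesssim(e^{-t_w}+e^{-x_u})F .
\]
If $\bar c\ne c_w$ or $w\notin\mathcal S$, the left-hand side is at least $F/4k$, and (\ref{trunc}) follows. Otherwise $w\in N_c(u)$, the left-hand side equals $e^{-x_w}F$, and $t_w=g_{w\to u}$. Then $\min(g_{w\to u},x_u)\le x_w+C(1+\deg u)$, which again gives (\ref{trunc}).
\end{proof}

Put $\omega_u=(3/4)^{\dist(u,P)}$, $Y=\sum_{u\in\mathcal S}\omega_ux_u$ and $K=\sum_{u\in V}\omega_uE_u$. We will show that $Y\le10K$.

Add to $G[\mathcal S]$ a loop at each vertex of $Q\cap\mathcal S$. Since $X$ is closed, every $S\subseteq\mathcal S$ spans at most $\frac{17}{16}|S|$ edges and loops. Give the edge $uv$ the weight $\min(\omega_ux_u,\omega_vx_v)$. Keep all loops, and go through the edges in order of decreasing weight. Keep an edge if every component still contains at most one cycle, where a loop counts as a cycle.

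This is the greedy algorithm in the bicircular matroid, in which a connected graph with $j$ vertices and $e$ edges has rank $\min(e,j)$. So for each $t\geq0$ the number of rejected edges of weight above $t$ is at most $\frac1{16}|\{u\in\mathcal S:\omega_ux_u>t\}|$. Integrating over $t$, we find that the rejected edges have total weight at most $Y/16$.

Orient the kept edges and loops so that all out-degrees are at most $1$. If $u$ has an out-neighbour other than itself, call it the \emph{parent} of $u$. Let $A_u$ be the sum of $m_{w\to u}$ over all neighbours $w\in\mathcal S$ other than the parent, and put $A=\sum_{u\in\mathcal S}\omega_uA_u$.

A vertex $u$ with a parent $v$ has no loop, so $a_u=[k]$. Claim~\ref{recursion} then applies to at least two colours $c$, whose sets $N_c(u)$ are disjoint. One of these sets avoids $v$, and one contributes at most half of $A_u$. Hence
\[
x_u\le E_u+A_u,\qquad m_{u\to v}\le E_u+A_u/2 .
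\]
The first inequality also holds for vertices with no parent, so $Y\le K+A$.

Each term of $A$ comes from an edge directed to a parent, or from one of the two directions of a rejected edge. Along an edge, $\omega$ changes by a factor of at most $\frac43$. Therefore
\[
A\le\frac43\Big(K+\frac A2+2\cdot\frac Y{16}\Big),
\]
that is, $A\le4K+Y/2$. It follows that $Y\le10K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} D.~Achlioptas and E.~Friedgut. A sharp threshold for $k$-colorability. \emph{Random Structures Algorithms} 14 (1999), 63--70.
\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov. List coloring of random and pseudo-random graphs. \emph{Combinatorica} 19 (1999), 453--472.
\bibitem{Car} G.~Carenini. A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture. ECCC TR26-229, 2026.
\bibitem{CP} A.~Coja-Oghlan and W.~Perkins. Bethe states of random factor graphs. \emph{Comm. Math. Phys.} 366 (2019), 173--201.
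\bibitem{DM} J.~Larsson Danielsson and K.~Markstr\"om. Polarized random $k$-SAT. arXiv:2204.06615, 2022.
\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle. Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8. \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.
\bibitem{ERT} P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{Fr99} E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J.~Bourgain. \emph{J. Amer. Math. Soc.} 12 (1999), 1017--1054.
\bibitem{Fr05} E.~Friedgut. Hunting for sharp thresholds. \emph{Random Structures Algorithms} 26 (2005), 37--51.
\bibitem{Mol} M.~Molloy. The freezing threshold for $k$-colourings of a random graph. \emph{J. ACM} 65 (2018), Article 7.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.} 19 (2008), 385--403.
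\bibitem{OAI} OpenAI. A limiting satisfiability threshold for every fixed clause size. Preprint, github.com/openai/math, 2026.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA} (2012), 373--387.
\bibitem{Viz} V.~G.~Vizing. Coloring the vertices of a graph in prescribed colors. \emph{Diskret. Analiz} 29 (1976), 3--10.
\bibitem{WZ} L.~Wang and J.~Zeng. The choice number of random graphs. arXiv:2610.35003, 2026.
\bibitem{Zak} P.~Zakharov. Threshold existence for random NAE-$k$-SAT and random hypergraph $2$-colourability. arXiv:2611.01338, 2026.
\end{thebibliography}
\end{document}
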